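\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Analyticity of the free boundary]{Analyticity of the free boundary up to codimension two in a weighted two-phase boundary obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-phase boundary obstacle problem associated with the fractional Laplacian of order $s\in(0,1)$ in $\R^N$, with exponent $p\ge2$ and a real analytic obstacle. We prove that the whole free boundary, singular points included, is a real analytic hypersurface outside a closed, countably $(N-2)$-rectifiable set. The dimension $N-2$ is optimal, and the result fails for $C^\infty$ obstacles. The proof is based on a Newton scheme that increases the order of approximation at a single point geometrically. Its convergence follows from Carleman estimates and from a Schwarz lemma in spaces of tangentially analytic functions.
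\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fine structure of the free boundary for solutions of
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
-\operatorname{div}(y^a\nabla u)&=0&&\text{in }B_1^+,\\
-\lim_{y\to0^+}y^a\partial_yu&=f(u-h)&&\text{on }B_1',
\end{aligned}\right.
\qquad f(t):=\lambda_-(t^-)^{p-1}-\lambda_+(t^+)^{p-1}.
\end{equation}
The set $B_1^+$ is the unit half ball of $\R^N\times(0,\infty)$ and $B_1'$ is its flat boundary. Throughout, $N\ge2$, $a\in(-1,1)$, $p\ge2$, $\lambda_\pm\ge0$, and the obstacle $h$ is real analytic in $B_1'$. By the extension of Caffarelli and Silvestre \cite{CS}, problem \eqref{eq:problem} is, up to a constant, the local form of
\[
(-\Delta)^su=f(u-h),\qquad s:=\frac{1-a}2 .
\]
For $a=0$ it describes the control of temperature through the boundary of a body, and it is a penalization of the Signorini problem. We write $v:=u(\cdot,0)-h$ and
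\[
\Z(u):=\{x\in B_1'\colon v(x)=0\}.
\]
Unless $v\equiv0$, this set has empty interior and is the \emph{free boundary} $\partial\{v\ne0\}\cap B_1'$.

The problem was studied by Danielli and Jain \cite{DJ} for $a=0$ and by Danielli and Ognibene \cite{DO} for every $a$; see \cite{DK} for variable coefficients and \cite{STT} for the linear case. It is shown in \cite{DO}, with $h=0$, that the vanishing order at every free boundary point is an integer. The \emph{regular} points, of order one, form a $C^{1,\alpha}$ hypersurface. The remaining \emph{singular} points are covered by countably many $C^1$ manifolds of dimension at most $N-1$. Higher regularity of both parts is posed in \cite{DO} as an open problem.

The singular part cannot be discarded as a small set. If $\lambda_+=0$ and $h=0$, the function $x_N^2-y^2/(1+a)$ is a solution whose free boundary is a hyperplane made of singular points. A covering theorem does not say which subsets of a manifold actually occur. For instance, it allows the free boundary to be a Cantor set of positive $\mathcal H^{N-1}$ measure, or to consist of several sheets that touch along such a set. One cannot appeal to the structure of analytic sets, because $f$ is in general not smooth at the value that $v$ takes on the free boundary.

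Similar questions have been considered for related problems. In the thin obstacle problem the regular part is analytic \cite{KPS,KRS}, while rectifiability and covering results for the rest of the free boundary are proved in \cite{FoSp,FJ,FrSe}. Koch and Nadirashvili \cite{KN} proved analyticity of nodal sets at noncritical points for local equations with nonsmooth nonlinearities. The idea that analytic data should force a free boundary to branch only in codimension two goes back to Sakai's work in the plane \cite{Sakai}. For Bernoulli problems it has been developed in \cite{DSV,FSV1,FSV2}. We establish it for \eqref{eq:problem}, in every dimension and at every vanishing order.

By a \emph{solution} we mean a bounded function $u\in H^1(B_1^+;y^a\,dx\,dy)$ such that
\[
\int_{B_1^+}y^a\nabla u\cdot\nabla\phi\,dx\,dy=\int_{B_1'}f(v)\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(B_1^+\cup B_1').
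\]
This class contains the minimizers considered in \cite{DO}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u$ be a solution of \eqref{eq:problem} with $v\not\equiv0$. There is a set $\Sigma\subset\Z(u)$, relatively closed in $B_1'$, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma$ is covered by countably many Lipschitz graphs of dimension $N-2$. In particular $\dim_H\Sigma\le N-2$, and $\Sigma$ is countable if $N=2$.
\item[(ii)] $\Z(u)\setminus\Sigma$ is an embedded real analytic hypersurface. Near each of its points, $|v|$ is comparable to $\dist(\cdot,\Z(u))^k$ for an integer $k\ge1$.
\end{enumerate}
\end{theorem}

The set $\Sigma$ is identified by a pointwise criterion. Let $\Z_k$ be the set of points $X$ at which $v$ vanishes to order exactly $k$, and let $P_X$ be the leading homogeneous polynomial of $v$ at $X$ (see Proposition \ref{prop:expansion}). Let $\Tan(\Z_k,X)$ be the cone of all limits of $(X_j-X)/r_j$ with $X_j\in\Z_k$ and $r_j\to0^+$. It is contained in the proper subspace
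\[
S_X:=\{\xi\in\R^N\colon \xi\cdot\nabla P_X\equiv0\}.
\]

\begin{definition}
A point $X\in\Z_k$ is \emph{thick} if $S_X$ is a hyperplane and no nonzero polynomial on $S_X$ vanishes identically on $\Tan(\Z_k,X)$.
\end{definition}

When $N=2$, this only means that $X$ is not isolated in $\Z_k$.

\begin{theorem}\label{thm:thick}
Let $k\ge1$ and let $X\in\Z_k$ be thick. In a neighborhood of $X$, the sets $\Z(u)$ and $\Z_k$ coincide with a real analytic hypersurface, and $|v|$ is comparable to the $k$-th power of the distance from it.
\end{theorem}

As a consequence, an analytic sheet cannot end or branch without an increase of the vanishing order.

\begin{corollary}\label{cor}
The regular part $\Z_1$ is a real analytic hypersurface. For every $k$, the set $\Z_k\setminus\Sigma$ is both open and closed in $\Z_k$.
\end{corollary}

Theorem \ref{thm:main} is sharp in two respects. For $p=2$, $\lambda_\pm=1$ and $h=0$, the solution $(y^{1-a}+1-a)x_1x_2$, of a type noted in \cite{DO}, has $\Sigma=\{x_1=x_2=0\}$. Moreover, if $\lambda_+=0$, then $u\equiv0$ is a solution for every $h\le0$. Taking $h=-x_N^2-\phi(x_1,\dots,x_{N-1})$ with $\phi\ge0$ smooth, we see that every closed subset of a hyperplane is the free boundary for some $C^\infty$ obstacle.

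We now describe the proof of Theorem \ref{thm:thick}. At a thick point, say the origin, we approximate $v$ up to an error $O(|x|^{k+m})$ by a function $U$ that vanishes to order $k$ along an analytic hypersurface $\Gamma$. The function $U$ is analytic along $\Gamma$, but not across it. One step of Newton's method replaces $m$ by $(1+\theta)m$. It also creates terms of order less than $k$ in the distance from $\Gamma$. One of these terms tells us how to move $\Gamma$. Thickness forces the coefficients of the others to vanish to high order at the origin, and a Schwarz lemma then shows that they can be discarded.

The difficulty is that the usual analytic estimates lose a fixed fraction of the domain at each step. We avoid this loss by means of norms with an asymptotically sharp radius of analyticity, on domains whose boundary is orthogonal to $\Gamma$. Each step then costs only a power of $m$, which is absorbed by a summable reduction of the domain.

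Several ingredients have well-known origins. Riesz kernels with a Taylor polynomial removed come from Jerison and Kenig \cite{JK}, and were recently used for fractional equations by Prasad \cite{Prasad}. Our deformation of the integration variable is a version of the parameter trick \cite{Angenent}. The accumulation of singular points is used to improve expansions in the classical obstacle problem in \cite{FRS,FZ}. Newton schemes on shrinking domains are classical \cite{Moser}.

We close with two comments. First, the proofs apply to every locally Lipschitz $f$ with $f(0)=0$ for which there are $\kappa\in(0,1)$ and $C>0$ such that
\begin{equation}\label{eq:f}
f\text{ is holomorphic on }\{|\zeta-t|<\kappa|t|\}\text{ and }|f(\zeta)|\le C|\zeta|\text{ there, for all real }0<|t|<\kappa.
\end{equation}
In particular, the signs of $\lambda_\pm$ play no role. Second, we do not treat the range $p<2$, and we do not claim that $\Sigma$ has locally finite $\mathcal H^{N-2}$ measure.

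\subsection{Outline of the paper}
Section \ref{sec:basic} reduces \eqref{eq:problem} to an integral equation and collects the properties of $v$ that we need. Section \ref{sec:linear} contains the linear estimates. The Newton scheme is constructed in Section \ref{sec:newton}, and the results stated above are proved in Section \ref{sec:fb}.

\section{Integral formulation and main properties of the solution}\label{sec:basic}

In this section we pass to an equation on the thin space and derive a uniform expansion at free boundary points. From now on $B_r$ denotes a ball of $\R^N$ and, after the next lemma, $y$ denotes a point of $\R^N$. We set
\[
\lambda:=\frac{N-2s}2>0,\qquad K(x):=|x|^{-2\lambda},\qquad Ig:=K*g,
\]
where $g$ is extended by zero outside its domain. We fix $\alpha\in(0,s)$ with $1/\alpha\in\N$. Thus $\lfloor\mu\rfloor+1\ge\mu+\alpha$ whenever $\mu\in\alpha\N_0$.

\begin{lemma}\label{lem:integral}
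After multiplying $f$ by a positive constant depending on $N$ and $s$, in every ball $B\Subset B_1$ we have
\[
v=A+I(f(v)1_B)
\]
with $A$ real analytic in $B$. Moreover, $v\in C^1(B_1)$.
\end{lemma}

\begin{proof}
For a suitable $c>0$, the potential $u_1(x,y)=c\int_B(|x-\xi|^2+y^2)^{-\lambda}f(v(\xi))\,d\xi$ solves the extension equation with Neumann datum $f(v)1_B$; see \cite{CS}. Hence $u-u_1$ has zero Neumann datum on $B$. This homogeneous problem is invariant under translations in $x$. Iterating the Caccioppoli inequality, we bound the local weighted $H^1$ norms of $\partial_x^\nu(u-u_1)$ by $C^{|\nu|+1}|\nu|!$. By the trace inequality, $(u-u_1)(\cdot,0)$ is analytic, and so is $A=(u-u_1)(\cdot,0)-h$.

The operator $I$ gains $\alpha$ derivatives in the H\"older scale, starting from $L^\infty$; see \cite[Propositions 2.8 and 2.9]{Sil}. Since $f$ is locally Lipschitz, finitely many iterations give $v\in C^1$.
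\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\mu\in\alpha\N_0$ and $|g(y)|\le|y|^\mu1_{B_4}(y)$. There is a polynomial $\Pi$ of degree at most $\mu$, with coefficients bounded by $C=C(N,s,\alpha,\mu)$, such that $|Ig(x)-\Pi(x)|\le C|x|^{\mu+\alpha}$ in $B_1$.
\end{lemma}

\begin{proof}
Define $\Pi$ by integrating against $g$ the Taylor polynomial of degree $\lfloor\mu\rfloor$ of $K(\cdot-y)$ at $0$. We use only the bounds $|D^jK(x)|\le C|x|^{2s-N-j}$. On $\{|y|\le2|x|\}$, the kernel and each Taylor term contribute at most $C|x|^{\mu+2s}$. On $\{|y|>2|x|\}$, the Taylor remainder times $|g|$ is at most $C|x|^{\mu+\alpha}|y|^{2s-\alpha-N}$, which is integrable.
\end{proof}

We also need a version of this lemma with control on the dependence on the order. For $z\in\C^N$ write $z^2=z\cdot z$. Recall the Lie norm on $\C^N$,
\[
L(z):=\max\{|y|\colon y\in\R^N,\ (z-y)^2=0\}=\Big(|z|^2+\sqrt{|z|^4-|z^2|^2}\Big)^{1/2}.
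\]
For real $y\ne0$ and $\zeta\in\C$, we can factor $(\zeta z-y)^2=|y|^2(1-\zeta l_1)(1-\zeta l_2)$ with $|l_i|\le L(z)/|y|$. Therefore $K(\cdot-y)$ extends holomorphically to $\{L<|y|\}$, and its homogeneous Taylor terms satisfy
\begin{equation}\label{eq:Kj}
|K_j(z,y)|\le C(1+j)^NL(z)^j|y|^{-j-2\lambda}.
\end{equation}
For unit vectors, $K_j(\theta,\theta')$ is the Gegenbauer polynomial $C_j^\lambda(\theta\cdot\theta')$. For $g$ defined in $B_1$, set
\[
[g]_{r,\tau}:=\big\||x|^{-\tau}g\big\|_{L^r(B_1;\,|x|^{-N}dx)},\qquad
T_\tau g:=\sum_{j<\tau}\int K_j(\cdot,y)g(y)\,dy,\qquad I_\tau:=I-T_\tau .
\]

\begin{lemma}\label{lem:carleman}
Let $\tau\ge1/2$ and $\dist(\tau,\mathbb Z)\ge s/2$. With $C=C(N,s)$,
\begin{align}
[I_\tau g]_{2,\tau}&\le C[g]_{2,\tau-2s},\label{eq:C1}\\
[I_\tau g]_{r_2,\tau}&\le C(1+\tau)^C[g]_{r_1,\tau-2s}&&\text{if }0\le1/r_1-1/r_2\le s/N,\label{eq:C2}\\
|T_\tau g(z)|&\le C(1+\tau)^C[g]_{2,\tau-2s}&&\text{if }L(z)\le1+1/\tau.\label{eq:C3}
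\end{align}
\end{lemma}

\begin{proof}
Write $x=|x|\theta$, $y=|y|\theta'$ and $t=\log(|x|/|y|)$. With respect to $|y|^{-N}dy$, the operator $|x|^{-\tau}I_\tau|y|^{\tau-2s}$ is a convolution in $t$. Its kernel is
\begin{equation}\label{eq:series}
\sum_{j>\tau}e^{(j-\tau)t}C_j^\lambda\quad(t<0),\qquad
\sum_{j\ge0}e^{-(j+2\lambda+\tau)t}C_j^\lambda-\sum_{j<\tau}e^{(j-\tau)t}C_j^\lambda\quad(t>0),
\end{equation}
where $C_j^\lambda=C_j^\lambda(\theta\cdot\theta')$. By the connection formula \cite[18.18.16]{DLMF}, or its limit when $N=2$, the nonzero eigenvalues of the kernel $C_j^\lambda$ on $L^2(\mathbb S^{N-1})$ are
\[
|\mathbb S^{N-1}|\,\frac{(\lambda)_{j-i}}{(N/2)_{j-i}}\,\frac{(1-s)_i}{i!},\qquad0\le i\le j/2 .
\]
They are positive and at most $C(1+j)^{-s}$. By Young's inequality, the operator norm in \eqref{eq:C1} is at most $C\sum_j(1+j)^{-s}|j-\tau|^{-1}$. By H\"older's inequality, this sum is bounded independently of $\tau$.

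The kernel is also bounded by
\[
C(1+\tau)^Ce^{-s|t|/2}\big(1+(|t|+|\theta-\theta'|)^{2s-N}\big).
\]
For $|t|>1/(1+\tau)$ this follows by summing \eqref{eq:series}. For the other values of $t$ it follows from the definition of $I_\tau$ and \eqref{eq:Kj}. Young's inequality now gives \eqref{eq:C2}. Finally, \eqref{eq:C3} follows from \eqref{eq:Kj} and the Cauchy--Schwarz inequality.
\end{proof}

The finiteness of the vanishing order in the next statement is known, see \cite{DO,Prasad}. We include a short proof in our setting.

\begin{proposition}\label{prop:expansion}
Let $v\not\equiv0$. For each $X\in\Z(u)$ there are an integer $k\ge1$ and a homogeneous polynomial $P_X\ne0$ of degree $k$ such that
\begin{equation}\label{eq:expansion}
|v(X+y)-P_X(y)|+|y|\,|\nabla v(X+y)-\nabla P_X(y)|\le C|y|^{k+\alpha}.
\end{equation}
For fixed $k$, this estimate and the bound $\|P_X\|\le C$ are locally uniform in $B_1$. The sets $\bigcup_{j\ge k}\Z_j$ are relatively closed. Locally uniformly for $X,Y\in\Z_k$,
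\begin{equation}\label{eq:compare}
\|P_Y-P_X\|\le C|Y-X|^\alpha,\qquad\|(Y-X)\cdot\nabla P_X\|\le C|Y-X|^{1+\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Locally, $\nabla v$ is the sum of a smooth function and of $IG$, where $|G|\le C|\nabla v|$. Suppose that $|\nabla v(X+y)|\le C|y|^\mu$ with $\mu\in\alpha\N_0$, as is the case for $\mu=0$. Lemma \ref{lem:taylor} gives $\nabla v(X+y)=\Pi(y)+O(|y|^{\mu+\alpha})$, where $\Pi$ is either zero or homogeneous of degree $\mu$. If $\Pi=0$, we repeat the argument with $\mu+\alpha$. Otherwise, integration gives \eqref{eq:expansion} with $k=\mu+1$. The constants at each stage are locally uniform in $X$. This proves the closedness statement, and shows that the set of zeros of infinite order is closed.

We claim that the latter set is also open, and hence empty. After translating and dilating at one of its points, we have $v=A+Ig$ in $B_1$, with $|g|\le c|v|1_{B_1}$ and $c$ as small as we wish. Here $A$ includes the potential of the sources outside $B_1$. It is bounded and, by \eqref{eq:Kj}, its homogeneous terms satisfy $|A_j(x)|\le C(1+j)^N|x|^j$.

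Let $\tau\in\N+1/2$. Both $v$ and $I_\tau g$ are $O(|x|^\tau)$, so $v-I_\tau g=A+T_\tau g=A-\sum_{j<\tau}A_j$. This function is bounded by $C\tau^C|x|^{\tau+1/2}$: sum the series if $|x|<1-1/\tau$, and use the boundedness of $A$ otherwise. By \eqref{eq:C1}, $[v]_{2,\tau}\le C\tau^C$. Letting $\tau\to\infty$, we find $v=0$ in $B_1$.

Finally, $P_Y(y)-P_X(Y-X+y)=O(|Y-X|^{k+\alpha})$ for $|y|\le|Y-X|$. The parts of degree $k$ and $k-1$ of this polynomial give \eqref{eq:compare}.
\end{proof}

The second inequality in \eqref{eq:compare} shows that $\Tan(\Z_k,X)\subset S_X$.

\section{Tangential analyticity and weighted estimates}\label{sec:linear}

This section provides the linear tools for the Newton scheme. We fix an integer $k\ge1$ and $\eps\in(0,1)$, and we put $\beta:=s/N$. Two small parameters will appear. First $\ell$ is chosen in terms of $N,s,\eps$, in the proof of Lemma \ref{lem:schwarz}. Then $\delta\ll\ell^4$ is chosen in terms of all the previous parameters.

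Let $\gamma\in C^\infty(\R^N)$ satisfy $\gamma(0)=0$, $\nabla\gamma(0)=0$, and $|\partial^\nu\gamma|\le\delta$ for $|\nu|\le k+3$. We use the coordinates
\[
x=\Phi(\xi):=(x',t+\gamma(x',t)),\qquad\xi=(x',t)\in\R^{N-1}\times\R .
\]
As long as $\gamma$ is fixed, we identify a function of $x$ with its composition with $\Phi$. Let $\gamma_0:=\gamma(\cdot,0)$, let $\Gamma:=\{t=0\}$ be its graph, and define
\[
q(x):=|x|^2-2(x_N-\gamma_0(x'))\,\frac{\gamma_0(x')-x'\cdot\nabla\gamma_0(x')}{1+|\nabla\gamma_0(x')|^2}.
\]
The function $q-|x|^2$ vanishes at $0$ with its gradient, and is $O(\delta)$ in $C^2(B_2)$. The correction is chosen so that $\nabla q$ is \emph{tangent to $\Gamma$} along $\Gamma$. Also, $q$ is convex in $x_N$, and $\partial_Nq=O(|x'|^2)$ on $\Gamma$. Hence
\begin{equation}\label{eq:q}
q(\Phi(x',t))\ge(1-C|t|)\,q(\Phi(x',0)).
\end{equation}

All the radii $\rho$ and $\rho-\sigma$ below lie in $[1/2,1]$. We set
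\[
D_\rho:=\{x\in B_2\colon q<\rho^2\},\quad\Omega_\rho:=\Phi^{-1}(D_\rho),\quad w_\rho:=\frac{\sqrt q}\rho,\quad d_\rho(\xi):=\dist(\Phi(\xi),\R^N\setminus D_\rho).
\]
For a nonzero horizontal vector $\omega\in\R^{N-1}\times\{0\}$, let
\[
R_\rho(\xi,\omega):=\frac{\Psi(d_\rho(\xi))}{|\partial_\omega\Phi(\xi)|},\qquad\Psi(d):=d-\ell^2d^{1+\beta}.
\]
Since $\delta\ll\ell^2$, the real segment $\{\xi+\zeta\omega\colon|\zeta|<R_\rho(\xi,\omega)\}$ lies in $\Omega_\rho$. For $|\omega|=1$, the function $R_\rho(\cdot,\omega)$ is $2$-Lipschitz. As $\Psi'\ge1/2$ and $|\nabla\sqrt q|\le2$, we then have
\begin{equation}\label{eq:room}
R_\rho(\tilde\xi,\omega)\ge R_{\rho-\sigma}(\xi,\omega)+\sigma/10\qquad\text{if }\xi\in\Omega_{\rho-\sigma}\text{ and }|\tilde\xi-\xi|\le\sigma/20 .
\end{equation}

\begin{definition}
For a Borel function $F$ on $\Omega_\rho$, let $\|F\|_\rho$ be the least $C\in[0,\infty]$ such that, for all $\xi\in\Omega_\rho$ and all $\omega$, the function $\zeta\mapsto F(\xi+\zeta\omega)$ extends holomorphically to the disc $|\zeta|<R_\rho(\xi,\omega)$ and is bounded there by $C$. We use the same notation for the extension. We also set
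\[
\langle\gamma\rangle_\rho:=\max_{|\nu|\le k+3}\Big(\sup_{\R^N}|\partial^\nu\gamma|+\|\partial^\nu\gamma\|_\rho\Big).
\]
\end{definition}

The functions of finite norm form a Banach algebra. No regularity in $t$ is required. \emph{In the rest of this section we assume that $\langle\gamma\rangle_\rho\le\delta$.}

We will use a theorem of Banach \cite{Banach}: the norm of a symmetric multilinear form on a real Euclidean space is attained on the diagonal.

\begin{lemma}\label{lem:norm}
Let $F$ be real valued with $\|F\|_\rho\le1$. Then $F$ is real analytic in $x'$, and
\[
\|\partial_{x'}^\nu F\|_{\rho-\sigma}\le C_\nu\sigma^{-2|\nu|-1}.
\]
If in addition $|F|\le\eta\le1$ on $\Omega_\rho$, then $\|F\|_{\rho-\sigma}\le\eta^{c\sigma}$.
\end{lemma}

\begin{proof}
Cauchy's inequalities give $|\partial_\omega^nF(\xi)|\le n!\,R_\rho(\xi,\omega)^{-n}$. All pure derivatives in $x'$ are thus locally bounded, so $F(\cdot,t)$ is smooth. Banach's theorem, applied with the Euclidean norm $\omega\mapsto|\partial_\omega\Phi(\xi)|$, yields
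\[
|\partial_{x'}^\nu\partial_\omega^nF(\xi)|\le(n+|\nu|)!\,(C/d_\rho(\xi))^{|\nu|}R_\rho(\xi,\omega)^{-n}.
\]
This proves analyticity. By \eqref{eq:room}, $R_{\rho-\sigma}\le(1-c\sigma)R_\rho$, and the first estimate follows by summing the Taylor series. The second one is the two-constants theorem in a half disc: at points with $|\zeta|\le(1-c\sigma)R_\rho$, the diameter has harmonic measure at least $c'\sigma$.
\end{proof}

Fix a unit horizontal vector $\omega$, a number $R_*\in(0,\infty]$, and put
\[
\psi:=\min\{R_\rho(\cdot,\omega),R_*\},\qquad\Phi_\zeta(\xi):=\Phi(\xi+\zeta\psi(\xi)\omega)\quad\text{for }\zeta\in\C,\ |\zeta|<1 .
\]
Note that $\Phi_\zeta=\Phi$ outside $\Omega_\rho$. This deformation avoids the complex singularities of $K$.

\begin{lemma}\label{lem:cone}
Let $\xi,\tilde\xi\in\R^N$, $z_\zeta:=\Phi_\zeta(\xi)-\Phi_\zeta(\tilde\xi)$ and $d:=\max\{d_\rho(\xi),d_\rho(\tilde\xi)\}$. Then
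\[
|z_\zeta|\le C|z_0|,\qquad|z_\zeta^2|\ge c\,\ell^4\min\{1,d+|z_0|\}^{2\beta}|z_0|^2 .
\]
\end{lemma}

\begin{proof}
The function $\Phi_\zeta-\Phi-\zeta\psi\,\partial_\omega\Phi$ is $O(\delta d_\rho^2)$, and its gradient is $O(\delta d_\rho)$. Using the first bound if $|z_0|\ge4d$ and the second one otherwise, we get
\[
z_\zeta=z_0+\mu\theta+O(\delta d|z_0|),\qquad\theta:=\frac{\partial_\omega\Phi(\xi)}{|\partial_\omega\Phi(\xi)|},\quad\mu:=\zeta\big(\psi(\xi)-\psi(\tilde\xi)\big)|\partial_\omega\Phi(\xi)|.
\]
Both roots of the polynomial $\mu\mapsto(z_0+\mu\theta)^2$ have modulus $|z_0|$. Hence $|(z_0+\mu\theta)^2|\ge(|z_0|-|\mu|)^2$.

If $|z_0|\ge4d$, then $|\mu|\le|z_0|/2$, and the claim follows. In general,
\[
|\Psi(d_1)-\Psi(d_2)|\le(1-\ell^2\max\{d_1,d_2\}^\beta)|d_1-d_2|,
\]
and therefore $|\mu|\le(1-\ell^2d^\beta+C\delta d)|z_0|\le(1-\ell^2d^\beta/2)|z_0|$. It follows that $|z_\zeta^2|\ge(\ell^4d^{2\beta}/4-C\delta d)|z_0|^2$. This proves the claim for $|z_0|<4d$, since $2\beta<1$ and $\delta\ll\ell^4$.
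\end{proof}

Let $\widehat D_\rho\subset\C^N$ be the set of all points $\Phi(\xi+\zeta\omega)$ with $\xi\in\Omega_\rho$ and $|\zeta|<R_\rho(\xi,\omega)$. By the lemma,
\begin{equation}\label{eq:hull}
(z-y)^2\ne0\qquad\text{for }z\in\widehat D_\rho,\ y\in\R^N\setminus D_\rho .
\end{equation}
In particular, $L<5/4$ on $\widehat D_\rho$.

We fix $\chi\in C_c^\infty((-\frac1{100},\frac1{100});[0,1])$ with $\chi=1$ near $0$.

\begin{lemma}\label{lem:potential}
Let $g$ be a Borel function on $B_2$ with $|g|\le1$.
\begin{enumerate}
\item[(i)] If $\|g\|_\rho\le1$, then $\|Ig\|_\rho\le C$, with $C$ independent of $\delta$.
\item[(ii)] Let $g=|t|^\mu G$ in $D_\rho$, where $\|G\|_\rho\le1$ and $\mu\in\alpha\N_0\cap[0,k]$. Let $H$ be holomorphic near $\widehat D_\rho$, with derivatives of order at most $k+1$ bounded by $1$ on $\widehat D_\rho$. Then, in $D_{\rho-\sigma}$,
\[
H+Ig=\sum_{i\le\mu}\tilde c_i\,t^i+|t|^{\mu+\alpha}G',\qquad\tilde c_i=c_i(x')\chi(t/\sigma),
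\]
and $\|\tilde c_i\|_{\rho-\sigma}+\|G'\|_{\rho-\sigma}\le C\sigma^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\zeta\in(-1,1)$, the Lipschitz map $\tilde\xi\mapsto\tilde\xi+\zeta\psi(\tilde\xi)\omega$ is injective by Lemma \ref{lem:cone}, and it is the identity outside $\Omega_\rho$. It is thus an increasing homeomorphism of each line parallel to $\omega$. A change of variables gives
\begin{equation}\label{eq:deform}
Ig(\Phi_\zeta(\xi))=\int K\big(\Phi_\zeta(\xi)-\Phi_\zeta(\tilde\xi)\big)\,g_\zeta(\tilde\xi)\,d\tilde\xi,
\end{equation}
where
\[
g_\zeta(\tilde\xi):=\big(g\cdot(1+\partial_t\gamma)\big)\big(\tilde\xi+\zeta\psi(\tilde\xi)\omega\big)\,\big(1+\zeta\partial_\omega\psi(\tilde\xi)\big).
\]
By Lemma \ref{lem:cone}, the kernel $(z_\zeta^2)^{-\lambda}$ continues holomorphically to $|\zeta|<1$. On the support of $g_\zeta$ it is bounded by $C|\xi-\tilde\xi|^{-2\lambda(1+\beta)}\le C|\xi-\tilde\xi|^{s-N}$. The right-hand side of \eqref{eq:deform} is therefore holomorphic and bounded in the unit disc. The choice $R_*=\infty$ proves (i).

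For (ii), fix $\xi=(x',t_0)\in\Omega_{\rho-\sigma}$ with $|t_0|\le\sigma/100$, and take $R_*=R_{\rho-\sigma}(\xi,\omega)$. By \eqref{eq:room}, $\psi=R_*$ and $d_\rho\ge c\sigma$ near the segment $\{(x',t)\colon|t|\le\sigma/100\}$. On this segment, Lemma \ref{lem:cone} and the chain rule give
\[
\big|\partial_t^jK\big(\Phi_\zeta(x',t)-\Phi_\zeta(\tilde\xi)\big)\big|\le C\sigma^{-C}|(x',t)-\tilde\xi|^{2s-N-j},\qquad j\le k+1 .
\]
The deformation does not change $t$, and the complement of $\Omega_\rho$ has distance at least $c\sigma$ from $(x',0)$. Hence $|g_\zeta(\tilde\xi)|\le C\sigma^{-k}|\tilde\xi-(x',0)|^\mu$.

The proof of Lemma \ref{lem:taylor}, applied to \eqref{eq:deform}, now expands $Ig(\Phi_\zeta(x',t))$ as a polynomial in $t$ of degree at most $\mu$, with remainder at most $C\sigma^{-C}|t|^{\mu+\alpha}$. The coefficients are holomorphic in $\zeta$ and bounded by $C\sigma^{-C}$. Taylor's formula gives the same for $H$. For real $\zeta$ the coefficients of such an expansion are unique, so they are the values at $x'+\zeta R_*\omega$ of functions $c_i$ that do not depend on $\xi$ or $\omega$. This bounds $\tilde c_i$, and it bounds $G'$ where $\chi(t/\sigma)=1$. Elsewhere $|t|\ge c\sigma$, and the bound on $G'$ follows from (i).
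\end{proof}

The next lemma converts a vanishing order into an estimate up to the boundary. Its proof uses both the sharp radius in the norm and the orthogonality of $\Gamma$ and $\partial D_\rho$.

\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
Let $F=c_0(x')\chi(t/\sigma)$ be real valued, with $\|F\|_\rho\le1$ and $c_0(x')=O(|x'|^n)$ as $x'\to0$, for some real $n\ge1$. Then, with $C$ independent of $n$,
\[
|F|\le Ce^{Cn\sigma}w_\rho^{(1-\eps)n}\qquad\text{in }D_{\rho-\sigma}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q} and \eqref{eq:room}, it is enough to prove $|c_0|\le C_\ell w_\rho^{(1-\eps)n}$ on $\Gamma\cap D_\rho$. In this proof the constants $c$ and $C$ are independent of $\ell$.

Let $R_0:=\Psi(d_\rho(0))\ge\rho(1-C\ell^2)$. The homogeneous Taylor term of $c_0$ of degree $j$ vanishes for $j<n$, and is bounded by $(|x'|/R_0)^j$. By Banach's theorem, for $e,\omega\in\R^{N-1}$ and $\zeta\in\C$,
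\begin{equation}\label{eq:central}
|c_0(e+\zeta\omega)|\le\frac{\varrho^{\,n}}{1-\varrho}\qquad\text{if }\varrho:=\frac{|e|+|\zeta||\omega|}{R_0}<1 .
\end{equation}
At points of $\Gamma$ with $|x'|\le\rho-\ell/2$ we have $w_\rho\le1-\ell/4$. There, $|x'|/R_0\le(1+C\ell^2)w_\rho\le w_\rho^{1-C\ell}$, and the claim follows from \eqref{eq:central} if $\ell$ is small.

Now let $\Phi(y',0)\in\partial D_\rho$. The inner unit normal at this point is tangent to $\Gamma$, so it equals $\partial_\omega\Phi(y',0)$ for a horizontal vector $\omega$. We have $|\omega|=1+O(\delta)$ and $y'=-\rho\omega+O(\delta)$. The segments $\{y'+r\omega\colon0<r<\ell\}$ define a homotopy from the boundary of $\Omega_\rho\cap\{t=0\}$ into $\{|x'|<\rho-\ell/2\}$. By degree theory, they cover all the points that remain to be considered. Along such a segment $d_\rho\ge r-Cr^2$, and
\begin{equation}\label{eq:wlower}
\log w_\rho\ge-(1+C\ell)\,r/\rho\qquad\text{for }0<r<\ell .
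\end{equation}
Thus $\phi(\zeta):=c_0(y'+\zeta\omega)$ is holomorphic and bounded by $1$ on the union of the discs $|\zeta-r|<r-Cr^{1+\beta}$, $0<r<c$.

Consider the harmonic function and the region
\[
H(\zeta):=\Re\big(\zeta+\zeta^{1+\beta/4}\big),\qquad\mathcal G:=\{|\zeta|<\ell,\ \Re\zeta>0,\ H(\zeta)>0\}.
\]
The real part of $\zeta^{1+\beta/4}$ is at most $|\zeta|^{\beta/4}\Re\zeta$. In a sector adjacent to the imaginary axis it is at most $-c|\zeta|^{1+\beta/4}$. Hence, on $\overline{\mathcal G}$,
\[
H\le(1+\ell^{\beta/4})\Re\zeta,\qquad\Re\zeta\ge c_1|\zeta|^{1+\beta/4},
\]
with $c_1=c_1(\beta)>0$. Given $\zeta\in\overline{\mathcal G}\setminus\{0\}$, take $r=|\zeta|^{1-\beta/4}/c_1$. Since $(1-\beta/4)(2+\beta)>2$, for small $\ell$ we get
\[
|\zeta-r|^2\le r^2-|\zeta|^2<(r-Cr^{1+\beta})^2 .
\]
So $\phi$ is holomorphic near $\overline{\mathcal G}\setminus\{0\}$ and $|\phi|\le1$ there.

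On the arc $\overline{\mathcal G}\cap\{|\zeta|=\ell\}$, write $y'+\zeta\omega=e+(\zeta-\rho)\omega$ with $|e|\le C\delta$. The corresponding ratio in \eqref{eq:central} is at most
\[
1-\Re\zeta/\rho+C\ell^2\le1-(1-C\ell^{1-\beta/4})\Re\zeta/\rho .
\]
The continuations of $\phi$ used here agree, because all the discs involved are centered on the real axis. We obtain
\[
\log|\phi|\le C_\ell-n(1-C\ell^{\beta/4})H/\rho
\]
on the arc. The same inequality holds on the rest of $\partial\mathcal G$, where $H=0$. By the maximum principle it holds in $\mathcal G$. Since $H(r)\ge r$, \eqref{eq:wlower} concludes the proof when $\ell$ is small in terms of $\eps$.
\end{proof}

Finally, we solve the linearized equation with the same weight. The weight is not radial, so we compare it with M\"obius images of $|x|$.

\begin{lemma}\label{lem:solve}
Let $n\ge1$, and let $V,g$ be real Borel functions on $D_\rho$ with
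\[
|V|\le\delta,\qquad|g|\le w_\rho^n\,(|x|/|t|)^{\beta/2}.
\]
There are a real function $e$ on $D_\rho$ and a function $T$, holomorphic near $\widehat D_\rho$, such that
\[
e=I(Ve+g)-T\quad\text{and}\quad|e|\le Cn^Cw_\rho^{(1-\eps)n}\quad\text{in }D_\rho .
\]
The derivatives of $T$ of order at most $k+1$ are bounded by $Cn^C$ on $\widehat D_\rho$.
\end{lemma}

\begin{proof}
For $Y\in\partial D_\rho$, the ball $\{x\colon\nabla q(Y)\cdot(x-Y)+(1-C\delta)|x-Y|^2<0\}$ contains $D_\rho$ and has $Y$ on its boundary. It is within $O(\delta)$ of $B_\rho$. It can therefore be written as $\{|M_Y|<1\}$, where
\[
M_Y(x):=\frac{x-x^2\,\mathsf a}{\varrho J(x)},\qquad J(x):=1-2\,\mathsf a\cdot x+|\mathsf a|^2x^2,\qquad|\mathsf a|+|\varrho-\rho|\le C\delta .
\]
This M\"obius map fixes $0$. With $j:=1/(\varrho J)$, it satisfies
\begin{equation}\label{eq:mobius}
(M_Y(x)-M_Y(y))^2=j(x)j(y)(x-y)^2,
\end{equation}
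also for complex arguments. By \eqref{eq:hull} and \eqref{eq:mobius}, $L\circ M_Y$ never equals $1$ on $\widehat D_\rho$. By connectedness, $L\circ M_Y<1$ on $\widehat D_\rho$.

Both $x\cdot\nabla\log|M_Y|$ and $x\cdot\nabla\log w_\rho$ equal $1+O(\delta)$. Integrating inward from $\partial D_\rho$ along rays, we find
\[
|M_Y|\le w_\rho^{1-C\delta}\quad\text{in }D_\rho,\qquad w_\rho^n\le C|M_Y|^{n_1}\quad\text{in }D_\rho\cap\mathcal C_Y .
\]
Here $n_1:=n/(1+C\delta)$, and $\mathcal C_Y$ is the cone of aperture $1/n$ about the direction of $Y$. At most $Cn^{N-1}$ such cones cover $D_\rho$. By linearity we may assume that $g$ is supported in one of them.

Write $M=M_Y$. Define $V^*$ and $g^*$ by $V^*\circ M=j^{-2s}V$ and $g^*\circ M=j^{\lambda-N}g$, and extend them by zero to $B_1$. Choose $\tau\in[n_1,n_1+s]$ with $\dist(\tau,\mathbb Z)\ge s/2$. The averages of $(|x|/|t|)^{1/2}$ on dyadic annuli are bounded, and $n_1-\tau+2s\ge s$. Hence $[g^*]_{r,\tau-2s}\le C$ for $2\le r\le N/s$.

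By \eqref{eq:C1}, the equation $e^*=I_\tau(V^*e^*+g^*)$ is solved by a Neumann series, and $[e^*]_{2,\tau}\le C$. A fixed number of applications of \eqref{eq:C2} gives $|e^*|\le Cn^C|x|^\tau$. Set
\[
e:=j^\lambda\,e^*\circ M,\qquad T:=j^\lambda\,\big(T_\tau(V^*e^*+g^*)\big)\circ M .
\]
The equation for $e$ follows from \eqref{eq:mobius}. We have $|e|\le Cn^Cw_\rho^{(1-C\delta)n_1}$, which is the required bound for small $\delta$. The bounds on $T$ follow from \eqref{eq:C3} and Cauchy's inequalities.
\end{proof}

\section{Approximation at thick points}\label{sec:newton}

In this section $0\in\Z_k$ is a thick point, and we construct approximations of $v$ of increasing order. We fix
\[
\theta_0:=\min\Big\{\alpha,\frac\beta{4k}\Big\},\qquad
\theta_{i+1}:=\Big(\frac\alpha{8k+8}\Big)^{k/\alpha+2}\theta_i\quad(i=0,1),\qquad
\eps:=\frac{\theta_2}{8+8k/\alpha}.
\]
We then choose $\ell$ and $\delta\le\kappa/4$ as in Section \ref{sec:linear}, with $C\delta\le1/2$ for the constant $C$ of Lemma \ref{lem:potential}(i) and for the norm of $I$ on $L^\infty(B_2)$. The choice of $\eps$ ensures that
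\begin{equation}\label{eq:loss}
\eps n\le\theta_2m/4\qquad\text{whenever }m\ge\alpha/2\text{ and }n\le k+2m .
\end{equation}

After a rotation, $S_0=\{x_N=0\}$. Dividing $v$ by a nonzero constant, and changing $f$ accordingly, we may assume that $P_0=x_N^k$. Throughout the section,
\[
X=(x',X_N)\in\Z_k\setminus\{0\},\qquad r:=|X|\to0 .
\]
The symbol $O(\cdot)$ will denote bounds that are uniform in $X$, but whose constants may depend on the approximation under consideration. Thickness is used only through the following fact: if $c$ is smooth near $0\in\R^{N-1}$, then
\begin{equation}\label{eq:thick}
c(x')=O(r^n)\text{ along }\Z_k\quad\Longrightarrow\quad c(x')=O(|x'|^n)\text{ as }x'\to0 .
\end{equation}
Indeed, a leading Taylor term of degree less than $n$ would vanish on $\Tan(\Z_k,0)$.

By a \emph{dilation} of $v$ we mean $v_\varrho(x):=\varrho^{-k}v(\varrho x)$, with the nonlinearity $f_\varrho(t):=\varrho^{2s-k}f(\varrho^kt)$. For all small $\varrho$, the dilation has the following properties, in which we omit the index $\varrho$.
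\begin{enumerate}
\item[(N1)] $|v|\le2|x|^k$ and $|\nabla v|\le2k|x|^{k-1}$ in $B_2$.
\item[(N2)] For real $0<|t|\le2^{k+1}$, the function $f$ is holomorphic on $\{|\zeta-t|<\kappa|t|/2\}$. It satisfies $|f(\zeta)|\le\delta|\zeta|$ and $|f'(\zeta)|\le\delta$ there.
\item[(N3)] $v=A+I(f(v)1_{B_2})$ in $B_{3/2}$, where $A$ is holomorphic and bounded by $2^k$ on $\{L<3/2\}$.
\end{enumerate}
The first two properties follow from \eqref{eq:expansion} and \eqref{eq:f}. For the third one, we include in $A$ the potential of the sources outside $B_2$. By \eqref{eq:Kj}, the derivatives of $A$ of order $k+1$ are bounded on $\{L<3/2\}$ by $C\varrho+C\varrho\int_\varrho^1t^{2s-2}dt$, which tends to zero. On real points, $A\to x_N^k$ as $\varrho\to0$. Hence $A\to z_N^k$ uniformly on $\{L<3/2\}$. From now on, $v$ is such a small dilation.

Given $\gamma$, we write
\[
\bar X:=\Phi(x',0),\qquad X=\bar X+\varsigma_Xe_N .
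\]

\begin{definition}
Let $\alpha/2\le m\le m^*\le2m$. A \emph{model of order $(m,m^*)$} consists of a function $\gamma$ as in Section \ref{sec:linear}, a radius $\rho\in[3/4,1]$, and a real function $U=t^kb$ on $D_\rho$, such that:
\begin{enumerate}
\item[(M1)] the \emph{size} $\langle\gamma\rangle_\rho+\|b-1\|_\rho$ is at most $\delta$;
\item[(M2)] $|b(x',t)-b(x',0)|\le\exp((m^*)^{1/4})\,|t|^\alpha$ whenever both points lie in $\Omega_\rho$;
\item[(M3)] $|v-U|\le w_\rho^{k+m}$ in $D_\rho$;
\item[(M4)] $\varsigma_X=O(r^{1+m^*})$, and $U(\bar X+y)-v(X+y)=O(r^m|y|^k)$ for $|y|\le r$.
\end{enumerate}
\end{definition}

By (M3) and (N1), the last estimate then holds for $|y|\le2r$ as well.

\begin{lemma}\label{lem:dilate}
Let $\gamma$ be smooth near $0$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$, and let $U=t^kb$ be defined near $0$. Suppose that $b$ and $\partial^\nu\gamma$, $|\nu|\le k+3$, have uniformly bounded holomorphic extensions to the horizontal discs of a fixed radius centered near $0$. Suppose also that
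\[
b(x',t)-b(x',0)=O(|t|^\alpha),\qquad v-U=O(|x|^{k+m}),
\]
and that {\rm(M4)} holds. Then every sufficiently small dilation of $v$ has a model of order $(m,m^*)$, with radius $1$ and size at most $\delta/2$. In particular, this is true for the order $(\alpha,\alpha)$.
\end{lemma}

\begin{proof}
Since $P_0=x_N^k$, we have $b(0)=1$. Take $b(\varrho\xi)$, and take $\varrho^{-1}\gamma(\varrho\xi)$ multiplied by a fixed cutoff equal to $1$ on $B_4$. The size and the H\"older constant in (M2) are $O(\varrho^\alpha)$. The constant in (M3) is $O(\varrho^m)$, and (M4) is preserved.

For the last assertion, take $\gamma=0$ and $b=1$. Then \eqref{eq:expansion} and \eqref{eq:compare} give $X_N=O(r^{1+\alpha})$ and $y_N^k-v(X+y)=O(r^\alpha|y|^k)$ for $|y|\le r$.
\end{proof}

In what follows, $\Lambda$ denotes any quantity of the form $C(1+m)^C$, where $C$ depends only on $N,s,\alpha,k,\kappa$. In particular, $C$ does not depend on the constants in (M4). The next lemma is the core of the paper. Its first part improves the hypersurface, and its second part improves the function.

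\begin{lemma}\label{lem:step}
Consider a model of order $(m,m^*)$, and put
\[
\sigma:=\frac\alpha{100k(1+m)},\qquad\rho_1:=\rho-\frac1{10(1+m)}.
\]
\begin{enumerate}
\item[(A)] There is a function $\tilde\varphi=\varphi(x')\chi(t/\sigma)$ on $D_{\rho_1}$ such that
\begin{gather*}
\|\tilde\varphi\|_{\rho_1}\le\Lambda,\qquad|\tilde\varphi|\le\Lambda w_{\rho_1}^{1+(1-\theta_2/4)m},\\
\varphi(x')=O(|x'|^{1+m}),\qquad\varsigma_X=\varphi(x')+O(r^{1+(1+\theta_1)m}).
\end{gather*}
\item[(B)] If $m^*\ge(1+\theta_1)m$, there is a function $U'=t^kb'$ on $D_{\rho_1}$ such that
\begin{gather*}
\|b'\|_{\rho_1}\le\Lambda,\qquad|b'(x',t)-b'(x',0)|\le\Lambda|t|^\alpha,\qquad|v-U'|\le\Lambda w_{\rho_1}^{k+(1+\theta_2)m},\\
U'(\bar X+y)-v(X+y)=O(r^{(1+\theta_2)m}|y|^k)\quad\text{for }|y|\le r .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two parts together. Let $\vartheta_0:=\theta_0$ in case (A) and $\vartheta_0:=\theta_1$ in case (B). For $\mu\in\alpha\N_0$, define
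\[
\vartheta_{\mu+\alpha}:=\frac{\alpha\,\vartheta_\mu}{8k+8}.
\]
Thus $\vartheta_{k+2\alpha}$ equals $\theta_1$ in case (A) and $\theta_2$ in case (B).

Each application of Lemma \ref{lem:potential}(ii) or Lemma \ref{lem:schwarz} decreases the radius by $\sigma$. There will be at most $2k/\alpha+4$ reductions, so the radius stays above $\rho_1$. We write $D$, $w$ and $\|\cdot\|$ for the current objects. Reducing the radius increases $w$ and decreases $\|\cdot\|$, so earlier bounds remain valid.

We put $\eta:=r^m$. A bound containing $\eta^-$ is understood to hold with $r^{m'}$ in place of $\eta^-$, for every $m'<m$.

We construct functions $W_\mu$, for $\mu=0,\alpha,2\alpha,\dots$, such that
\begin{gather}
W_\mu=|t|^\mu G_\mu,\qquad\|G_\mu\|\le\Lambda,\qquad|v-W_\mu|\le\Lambda w^{k+(1+\vartheta_\mu)m},\label{eq:W1}\\
r^{-k}\big(W_\mu(\bar X+ry)-v(X+ry)\big)=O(\eta^-|y|^\mu)\qquad\text{for }|y|\le1 .\label{eq:W2}
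\end{gather}
The construction goes up to $\mu=k-1$ in case (A), and up to $\mu=k$ in case (B).

\smallskip
\noindent\emph{Step 1: the Newton iterate.}
Set $V:=f'(U)$ off $\Gamma$ and $V:=0$ on $\Gamma$. By (N2) and (M1), we have $\|V\|\le\delta$ and $f(U)=|t|^kG$ with $\|G\|\le2\delta$. Let
\[
Q:=f(v)-f(U)-V(v-U).
\]
By (N2), $|Q|\le C|v-U|\min\{1,|v-U|/|t|^k\}$. Since $|v-U|\le w^{k+m}\le C|x|^kw^m$, it follows that
\begin{equation}\label{eq:Q}
|Q|\le Cw^{k+(1+\beta/(2k))m}(|x|/|t|)^{\beta/2}.
\end{equation}
Lemma \ref{lem:solve} gives $e=I(Ve+Q)-T$. By \eqref{eq:loss}, $|e|\le\Lambda w^{k+(1+\vartheta_0)m}$. By (N3), the function $W_0:=v-e$ satisfies
\[
W_0=A+T+I\big(f(v)1_{B_2\setminus D}+(f(U)-VU)1_D\big)+I(VW_01_D)\qquad\text{in }D .
\]
The operator $F\mapsto I(VF1_D)$ has norm at most $1/2$, both for the supremum norm and for $\|\cdot\|$. So $W_0$ is given by the Neumann series, and $\|W_0\|\le\Lambda$. This proves \eqref{eq:W1} for $\mu=0$. Estimate \eqref{eq:W2} follows from the bound on $e$, from (N1), and from $\varsigma_X=O(r\eta)$.

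\smallskip
\noindent\emph{Step 2: expansion along $\Gamma$.}
Suppose that $W_\mu$ has been constructed, with $\mu\le k$. Write $\vartheta=\vartheta_\mu$ and $\vartheta'=\vartheta_{\mu+\alpha}$. Let
\[
g:=f(U)+V(W_\mu-U)\quad\text{in }D,\qquad g:=f(v)\quad\text{in }B_2\setminus D .
\]
Then $f(v)-g=(Q+V(v-W_\mu))1_D$. We apply Lemma \ref{lem:solve} to this source, with zero potential, and subtract the resulting function $e$ from $v$. By \eqref{eq:Q}, \eqref{eq:W1} and \eqref{eq:loss}, we obtain, with a new $T$,
\begin{equation}\label{eq:W}
W=A+T+Ig,\qquad|v-W|\le\Lambda w^{k+(1+\vartheta/2)m}.
\end{equation}
In $D$, the function $g$ is $|t|^\mu$ times a function of norm at most $\Lambda$. Lemma \ref{lem:potential}(ii) gives
\begin{equation}\label{eq:Wexp}
W=\sum_{i\le\mu}\tilde c_it^i+|t|^{\mu+\alpha}G',\qquad\|\tilde c_i\|+\|G'\|\le\Lambda .
\end{equation}

\smallskip
\noindent\emph{Step 3: expansion at the points of $\Z_k$.}
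For $|y|\le1$, let
\[
F(y):=r^{-k}\big(W(\bar X+ry)-v(X+ry)\big),\qquad\hat\varsigma:=\varsigma_X/r=O(r^{m^*}).
\]
We estimate $F$ in two ways. First, we replace $W$ by $v$ using \eqref{eq:W}, and integrate the gradient expansion \eqref{eq:expansion} between $X+ry$ and $\bar X+ry$. As $\vartheta\le\alpha$, this gives
\begin{equation}\label{eq:F1}
F(y)=-\hat\varsigma\,\partial_NP_X(y)+O\big(|\hat\varsigma||y|^{k-1+\alpha}+\eta^{1+\vartheta/2}\big).
\end{equation}
In particular, $F=O(\eta)$.

Second, \eqref{eq:W} and (N3) give $F=I(\hat g1_{B_1})+H$, where
\[
\hat g(y):=r^{2s-k}\big(g(\bar X+ry)-f(v(X+ry))\big),
\]
and $H$ collects the analytic terms and the sources outside $B_1$. Let $U,W_\mu,g$ be evaluated at $\bar X+ry$, and let $v$ be evaluated at $X+ry$. Then
\[
|g-f(v)|\le2\delta|U-v|+\delta|W_\mu-v|.
\]
Thus $\hat g=O(\eta^-|y|^\mu)$, by (M4) and \eqref{eq:W2}. It follows that $H=O(\eta^-)$ in $B_1$.

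All the sources are bounded, so $D^nH=O(r^{-k})$ in $B_{1/2}$ for every $n$. In $B_{1/2}$ we use the interpolation inequality
\[
\|D^jH\|_{L^\infty}\le C_n\big(\|H\|_{L^\infty}+\|H\|_{L^\infty}^{1-j/n}\|D^nH\|_{L^\infty}^{j/n}\big)
\]
with $n$ arbitrarily large. It shows that $D^jH=O(\eta^-)$ in $B_{1/2}$ for $j\le k+1$. By Lemma \ref{lem:taylor}, there is a polynomial $\Pi$ of degree at most $\mu$, with coefficients $O(\eta^-)$, such that
\begin{equation}\label{eq:F2}
F(y)=\Pi(y)+O(\eta^-|y|^{\mu+\alpha}).
\end{equation}
This holds first for $|y|\le1/2$, and then for $|y|\le1$ because $F=O(\eta)$.

We now compare \eqref{eq:F1} and \eqref{eq:F2}. In case (B), the terms of \eqref{eq:F1} that contain $\hat\varsigma$ are $O(\eta^{1+\vartheta/2})$. In case (A) with $\mu<k-1$, they are $O(\eta|y|^{\mu+\alpha})$. In these two situations put $\Pi_*:=\Pi$. In case (A) with $\mu=k-1$, put $\Pi_*:=\Pi+\hat\varsigma\,\partial_NP_X$. In every situation $\deg\Pi_*\le\mu$ and
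\[
\Pi_*(y)=O\big(\eta^-|y|^{\mu+\alpha}+\eta^{1+\vartheta/2}\big).
\]
Apply the equivalence of norms for polynomials on the ball of radius $\varrho=\eta^{\vartheta/(2k+2)}$. Every coefficient of $\Pi_*$ is $O(\eta^-\varrho^\alpha+\eta^{1+\vartheta/2}\varrho^{-k})$. Since $\varrho^\alpha=\eta^{4\vartheta'}$ and $\eta^{\vartheta/2}=\varrho^{k+1}$, we conclude that
\begin{equation}\label{eq:Pi}
\|\Pi_*\|=O(\eta^{1+2\vartheta'}).
\end{equation}

Finally, $\Phi(x',t)=\bar X+\mathsf y(t)e_N$, where $\mathsf y(t):=t+\gamma(x',t)-\gamma(x',0)$. Recall that $v(X+y)=O(|y|^k)$, and let $t\to0$ in \eqref{eq:Wexp} and \eqref{eq:F2}. For $i\le\min\{\mu,k-1\}$, we find that
\begin{equation}\label{eq:ci}
c_i(x')\text{ is the Taylor coefficient of }t^i\text{ in }r^k\,\Pi(\mathsf y(t)e_N/r).
\end{equation}

\smallskip
\noindent\emph{Step 4: removal of the lower order terms.}
Assume that we are in case (B), or in case (A) with $\mu<k-1$. By \eqref{eq:Pi}, \eqref{eq:ci} and \eqref{eq:thick},
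\[
c_i(x')=O\big(|x'|^{k-i+(1+2\vartheta')m}\big)\qquad\text{for }i\le\min\{\mu,k-1\}.
\]
Let $S$ be the sum of $\tilde c_it^i$ over these indices. Lemma \ref{lem:schwarz} and \eqref{eq:loss} give
\begin{equation}\label{eq:S}
|S|\le\Lambda w^{k+(1+\vartheta')m}.
\end{equation}
The constants in the $O(\cdot)$ terms do not enter this estimate.

Near $0$, the function $S$ is smooth and is $O(|x|^{k+(1+2\vartheta')m})$. Hence $r^{-k}S(\bar X+r\,\cdot)=O(\eta^{1+2\vartheta'})$ in $C^{k+1}(B_1)$. Together with \eqref{eq:F2} and \eqref{eq:Pi}, this yields
\begin{equation}\label{eq:F3}
F'(y):=r^{-k}\big((W-S)(\bar X+ry)-v(X+ry)\big)=\Pi'(y)+O(\eta^-|y|^{\mu+\alpha}),
\end{equation}
where $\deg\Pi'\le\mu$ and $\|\Pi'\|=O(\eta^{1+2\vartheta'})$.

If $\mu<k$, we set $W_{\mu+\alpha}:=W-S=|t|^{\mu+\alpha}G'$. Then \eqref{eq:W1} holds for $\mu+\alpha$, by \eqref{eq:W} and \eqref{eq:S}. For each fixed $X$, the function $F'$ vanishes to order at least $\mu+\alpha$ at $y=0$. So $\Pi'=0$, and \eqref{eq:F3} is \eqref{eq:W2} for $\mu+\alpha$. This completes the inductive construction.

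\smallskip
\noindent\emph{Step 5: proof of {\rm(A)}.}
Apply Steps 2 and 3 with $\mu=k-1$. Let $j(x'):=1+\partial_t\gamma(x',0)$. By \eqref{eq:Pi} and \eqref{eq:ci},
\[
c_{k-1}(x')=-k\,\varsigma_XP_X(e_N)\,j(x')^{k-1}+O(r\eta^{1+\theta_1}).
\]
Take $y=\mathsf y(t)e_N$ in (M4), divide by $t^k$, and let $t\to0$ using (M2). This gives
\[
b(x',0)=P_X(e_N)\,j(x')^k+O(\eta).
\]
Therefore the function
\[
\varphi(x'):=-\frac{j(x')\,c_{k-1}(x')}{k\,b(x',0)}
\]
satisfies $\varphi(x')=\varsigma_X+O(r\eta^{1+\theta_1})$ along $\Z_k$. By \eqref{eq:room}, $\|\tilde\varphi\|\le\Lambda$. By \eqref{eq:thick}, $\varphi=O(|x'|^{1+m})$. The weighted bound follows from Lemma \ref{lem:schwarz} and \eqref{eq:loss}.

\smallskip
\noindent\emph{Step 6: proof of {\rm(B)}.}
Apply Steps 2--4 with $\mu=k$, and set
\[
U':=W-S=\tilde c_kt^k+|t|^{k+\alpha}G'.
\]
We define $b':=U'/t^k$ off $\Gamma$ and $b':=c_k$ on $\Gamma$. The first three estimates in (B) follow from \eqref{eq:Wexp}, \eqref{eq:W} and \eqref{eq:S}.

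Now $F'$ vanishes to order at least $k$ at $y=0$, so $\Pi'$ is homogeneous of degree $k$. By \eqref{eq:F3},
\[
F'(y)=O\big((\eta^{1+2\vartheta'}+\eta^-|y|^\alpha)|y|^k\big).
\]
By \eqref{eq:F1} and the bound on $S$ near $0$, we also have $F'=O(\eta^{1+2\vartheta'})$. We use the first bound for $|y|\le\eta^{\vartheta'/k}$ and the second one for the remaining $y$. Since $\theta_2<\alpha\vartheta'/k$, we obtain $F'(y)=O(\eta^{1+\theta_2}|y|^k)$, which is the last estimate in (B).
\end{proof}

It remains to absorb the factors $\Lambda$. For small $m$ we do so by a dilation, and for large $m$ by a slight reduction of the radius.

\begin{proposition}\label{prop:iterate}
Suppose that $v$ has a model of order $(m,m)$, with $m\ge\alpha$. Let
\[
m_+:=(1+\theta_2)(1-\theta_2/4)m\ge(1+\theta_2/2)m .
\]
\begin{enumerate}
\item[(i)] Every sufficiently small dilation of $v$ has a model of order $(m_+,m_+)$, with radius $1$ and size at most $\delta/2$.
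\item[(ii)] There is $m_0=m_0(N,s,\alpha,k,\kappa)$ with the following property. If $m\ge m_0$, $\rho\ge7/8$ and the size is at most $3\delta/4$, then $v$ itself has a model of order $(m_+,m_+)$. The radius decreases by at most $3m^{-1/5}$, the size increases by at most $3/m$, and the functions $\gamma(\xi)$ and $b(\xi)$ change by at most $3/m$ on $B_{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m_1:=(1-\theta_2/4)m$. We perform two operations, which change the order as follows:
\[
(m,m)\longrightarrow(m_1,(1+\theta_1)m)\longrightarrow(m_+,m_+).
\]
Primes denote the objects produced by an operation. When old and new objects are compared, both are regarded as functions of $\xi$.

The first operation uses Lemma \ref{lem:step}(A). We set $\gamma':=\gamma+\tilde\varphi$ and $b':=b$. By (M3) and (N1), wherever $|\tilde\varphi(\xi)|\le|\xi|/2$ we have
\begin{equation}\label{eq:shift}
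|v(\Phi'(\xi))-t^kb(\xi)|\le w_\rho^{k+m}+C|\xi|^{k-1}|\tilde\varphi(\xi)|\le\Lambda w_{\rho_1}^{k+m_1}.
\end{equation}
Let us check (M4). The new height is $\varsigma_X-\varphi(x')=O(r^{1+(1+\theta_1)m})$. Near $0$, the smooth map $\Phi\circ(\Phi')^{-1}$ sends $\bar X'$ to $\bar X$, and its differential is $\mathrm{Id}+O(|x|^m)$. Hence $U'(\bar X'+y)=U(\bar X+\tilde y)$, where $\tilde y=y+O(r^m|y|)$. By (M4) and \eqref{eq:expansion}, this equals $v(X+y)+O(r^m|y|^k)$.

The second operation keeps $\gamma$, and replaces $b$ by the function $b'$ of Lemma \ref{lem:step}(B). Since $m_+\le(1+\theta_1)m$, property (M4) holds for the order $(m_+,m_+)$.

Part (i) follows by applying Lemma \ref{lem:dilate} after each operation.

For (ii), consider either operation, and now let $m$ denote the first component of the order of its input. We show that for large $m$ it produces a model of radius $\rho':=\rho-10\sigma_*$, where $\sigma_*:=m^{-1/5}/10$.

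On $\Omega_{\rho-2\sigma_*}$ we have $w_{\rho_1}\le1-\sigma_*$. Lemma \ref{lem:step} and (M3) therefore give
\[
|\gamma'-\gamma|+|t|^k|b'-b|\le\Lambda e^{-m\sigma_*/2}.
\]
Let $t_1:=e^{-m\sigma_*/(4k)}$. For $|t|\ge t_1$ we divide by $|t|^k$. For $|t|<t_1$ we compare with the point $(x',t_1)$, using the H\"older bounds for $b$ and $b'$. This yields
\[
|\gamma'-\gamma|+|b'-b|\le e^{-cm^{4/5}}\qquad\text{on }\Omega_{\rho-3\sigma_*}.
\]
Both differences have norm at most $\Lambda$. Recall that $\gamma'-\gamma$ is either zero or $\varphi(x')\chi(t/\sigma)$. By Lemma \ref{lem:norm} and \eqref{eq:room},
\[
\|b'-b\|_{\rho-7\sigma_*}+\max_{|\nu|\le k+3}\|\partial^\nu(\gamma'-\gamma)\|_{\rho-7\sigma_*}\le\Lambda e^{-cm^{3/5}}.
\]
We multiply $\gamma'-\gamma$ by a smooth cutoff that is supported in $\Omega_{\rho-7\sigma_*}$ and equals $1$ on $\Omega_{\rho-8\sigma_*}$. Then $\gamma'$ is defined on $\R^N$ and, for large $m$,
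\[
\langle\gamma'-\gamma\rangle_{\rho-8\sigma_*}+\|b'-b\|_{\rho-8\sigma_*}\le1/m .
\]

In particular, $q'\circ\Phi'=(1+O(1/m))\,q\circ\Phi$, with a uniform constant. Since $1/m\ll\sigma_*$, we obtain $\Omega'_{\rho'}\subset\Omega_{\rho-9\sigma_*}$ and
\[
R'_{\rho'}\le R_{\rho-8\sigma_*},\qquad w_{\rho_1}\le(1-\sigma_*)w'_{\rho'}\qquad\text{on }\Omega'_{\rho'}.
\]
The first inequality shows that the size increases by at most $1/m$. The second one absorbs the factor $\Lambda$ in \eqref{eq:shift} or in Lemma \ref{lem:step}(B), and so gives (M3). Property (M2) is preserved by the first operation, because $m^*$ increases. It holds after the second one, because $\Lambda\le\exp(m^{1/4})$ for large $m$. Combining the two operations proves (ii).
\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

We can now pass to the limit in the scheme and prove the results stated in the introduction.

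\begin{proof}[Proof of Theorem \ref{thm:thick}]
Normalize the thick point as in Section \ref{sec:newton}. By Lemma \ref{lem:dilate} and finitely many applications of Proposition \ref{prop:iterate}(i), a dilation of $v$ has a model of order $(m,m)$, radius $1$ and size at most $\delta/2$, with $m$ as large as we wish. We choose $m\ge m_0$ so that the sequence $n_j:=(1+\theta_2/2)^jm$ satisfies
\[
\sum_{j\ge0}3n_j^{-1/5}\le\frac18,\qquad\sum_{j\ge0}\frac3{n_j}\le\frac\delta4 .
\]
We fix this dilation. Proposition \ref{prop:iterate}(ii) can then be applied indefinitely. It produces models $(\gamma_j,\rho_j,b_j)$ whose orders tend to infinity, with $\rho_j\ge7/8$ and with $\gamma_j\to\gamma$, $b_j\to b$ uniformly on $B_{1/2}$.

On $B_{1/2}$ all the weights are at most $3/4$. Passing to the limit in (M3), we find
\[
v(x',t+\gamma(x',t))=t^kb(x',t),\qquad|b-1|\le\delta,\qquad(x',t)\in B_{1/2}.
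\]
The limit map $\Phi$ is bi-Lipschitz. Hence, near $0$, the zero set of $v$ is the graph of $\gamma(\cdot,0)$, and $|v|$ is comparable to the $k$-th power of the distance from it. In particular, all its points belong to $\Z_k$.

Finally, the proof of Lemma \ref{lem:norm} gives $|\partial^\nu_{x'}\gamma_j|\le C^{|\nu|}|\nu|!$ on $B_{1/2}$, uniformly in $j$. So $\gamma(\cdot,0)$ is real analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the set of points of $\Z(u)$ that are not thick. By Theorem \ref{thm:thick}, near a thick point $\Z(u)=\Z_k$ is an analytic hypersurface. Each point of this hypersurface is thick, since its tangent cone is a hyperplane. Hence $\Sigma$ is relatively closed and (ii) holds.

Let $X\in\Sigma\cap\Z_k$. The cone $\Tan(\Z_k,X)$ lies in a hyperplane, and in the zero set of a nonzero homogeneous polynomial on that hyperplane. So some line of the hyperplane meets the cone only at $0$. The $2$-plane spanned by this line and the normal of the hyperplane also meets the cone only at $0$.

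As the cone is closed, the same is true for nearby $2$-planes. We may therefore choose such a plane $\pi$ from a fixed countable dense family. There is then $j\in\N$ such that
\[
\dist(Y-X,\pi)\ge|Y-X|/j\qquad\text{for all }Y\in\Z_k\cap B_{1/j}(X).
\]
Consider the points $X$ that correspond to given $k$, $\pi$ and $j$, and that lie in a given set of diameter less than $1/j$. They form a Lipschitz graph over a subset of $\pi^\perp$, which has dimension $N-2$. Countably many such sets cover $\Sigma$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the implicit function theorem, $\Z_1$ is a $C^1$ hypersurface. All its points are thus thick, and Theorem \ref{thm:thick} applies.

We already know that $\Z_k\setminus\Sigma$ is open in $\Z_k$. Suppose that $0\in\Z_k\cap\Sigma$ is a limit of points of $\Z_k\setminus\Sigma$. By \eqref{eq:compare}, after a rotation $P_0$ is a multiple of $x_N^k$. By Proposition \ref{prop:expansion}, $\Z_k$ is closed near $0$. By \eqref{eq:compare}, $|Y_N-X_N|\le|Y-X|/2$ for $X,Y\in\Z_k$ near $0$. Thus $\Z_k$ is locally a Lipschitz graph over a closed set $E\subset\R^{N-1}$.

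The projection $O\subset E$ of $\Z_k\setminus\Sigma$ is open in $\R^{N-1}$, and $0\in\partial O$. Take $x'\in O$ close to $0$, and consider the largest ball centered at $x'$ and contained in $O$. Its boundary contains a point $y'\in E\setminus O$. Let $Y\in\Z_k$ be the point above $y'$.

The projection of $\Tan(\Z_k,Y)$ contains a half space of $\R^{N-1}$. Hence $S_Y$ is a hyperplane, and the cone has nonempty interior in it. So $Y$ is thick, which contradicts $y'\notin O$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} {\sc Angenent, S.~B.} Nonlinear analytic semiflows. {\em Proc. Roy. Soc. Edinburgh Sect. A 115} (1990), 91--107.

\bibitem{Banach} {\sc Banach, S.} \"Uber homogene Polynome in $(L^2)$. {\em Studia Math. 7} (1938), 36--44.

\bibitem{CS} {\sc Caffarelli, L., and Silvestre, L.} An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations 32} (2007), 1245--1260.

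\bibitem{DJ} {\sc Danielli, D., and Jain, R.} Regularity results for a penalized boundary obstacle problem. {\em Math. Eng. 3} (2021), Paper No. 7.

\bibitem{DK} {\sc Danielli, D., and Krummel, B.} Existence and regularity results for the penalized thin obstacle problem with variable coefficients. arXiv:2005.05524.

\bibitem{DO} {\sc Danielli, D., and Ognibene, R.} On a weighted two-phase boundary obstacle problem. {\em Indiana Univ. Math. J.} (2024).

\bibitem{DSV} {\sc De Philippis, G., Spolaor, L., and Velichkov, B.} (Quasi-)conformal methods in two-dimensional free boundary problems. arXiv:2110.14075.

\bibitem{FJ} {\sc Fern\'andez-Real, X., and Jhaveri, Y.} On the singular set in the thin obstacle problem: higher order blow-ups and the very thin obstacle problem. {\em Anal. PDE 14} (2021).

\bibitem{FSV1} {\sc Ferreri, L., Spolaor, L., and Velichkov, B.} On the boundary branching set of the one-phase problem. arXiv:2407.15230.

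\bibitem{FSV2} {\sc Ferreri, L., Spolaor, L., and Velichkov, B.} Fine structure of the two-phase Bernoulli free boundaries in 2D. arXiv:2604.23843.

\bibitem{FRS} {\sc Figalli, A., Ros-Oton, X., and Serra, J.} Generic regularity of free boundaries for the obstacle problem. {\em Publ. Math. Inst. Hautes \'Etudes Sci. 132} (2020), 181--292.

\bibitem{FoSp} {\sc Focardi, M., and Spadaro, E.} On the measure and the structure of the free boundary of the lower dimensional obstacle problem. {\em Arch. Ration. Mech. Anal. 230} (2018), 125--184.

\bibitem{FrSe} {\sc Franceschini, F., and Serra, J.} Free boundary partial regularity in the thin obstacle problem. arXiv:2112.11104.

\bibitem{FZ} {\sc Franceschini, F., and Zato\'n, W.} $C^\infty$ partial regularity of the singular set in the obstacle problem. {\em Anal. PDE 18} (2025).

\bibitem{JK} {\sc Jerison, D., and Kenig, C.~E.} Unique continuation and absence of positive eigenvalues for Schr\"odinger operators. With an appendix by E.~M. Stein. {\em Ann. of Math. 121} (1985), 463--494.

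\bibitem{KN} {\sc Koch, H., and Nadirashvili, N.} Partial analyticity and nodal sets for nonlinear elliptic systems. arXiv:1506.06224.

\bibitem{KPS} {\sc Koch, H., Petrosyan, A., and Shi, W.} Higher regularity of the free boundary in the elliptic Signorini problem. {\em Nonlinear Anal. 126} (2015), 3--44.

\bibitem{KRS} {\sc Koch, H., R\"uland, A., and Shi, W.} Higher regularity for the fractional thin obstacle problem. arXiv:1605.06662.

\bibitem{Moser} {\sc Moser, J.} A rapidly convergent iteration method and non-linear partial differential equations I, II. {\em Ann. Scuola Norm. Sup. Pisa (3) 20} (1966).

\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, Chapter 18.

\bibitem{Prasad} {\sc Prasad, H.} Strong unique continuation for fractional Schr\"odinger operators. arXiv:2608.30232.

\bibitem{Sakai} {\sc Sakai, M.} Regularity of a boundary having a Schwarz function. {\em Acta Math. 166} (1991), 263--297.

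\bibitem{Sil} {\sc Silvestre, L.} Regularity of the obstacle problem for a fractional power of the Laplace operator. {\em Comm. Pure Appl. Math. 60} (2007), 67--112.

\bibitem{STT} {\sc Sire, Y., Terracini, S., and Tortone, G.} On the nodal set of solutions to degenerate or singular elliptic equations with an application to $s$-harmonic functions. {\em J. Math. Pures Appl. 143} (2020), 376--441.

\end{thebibliography}

\end{document}
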